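\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={16cm,22.5cm},centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\vphi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{Stable critical sets of a nonlocal isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
\begin{minipage}{12cm}
\small{
\noindent {\bf Abstract.}
We study stable critical sets of the Ohta-Kawasaki functional and of the liquid drop functional with coupling constant $\gamma$. In dimensions $3\le n\le 6$ we bound their curvature and their electric field at the intrinsic length scale $\gamma^{-1/3}$, with no assumption on the energy or the topology. In particular, no metastable pattern is coarser than this scale. In $\R^3$ we deduce that a large drop whose energy is comparable to the infimum is never stable. We also show that in $\R^n$, for every $n\geq 3$, a stable critical set with the volume of the unit ball is a ball if $\gamma\le (n-2)/4$.
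}
\end{minipage}
\end{center}

\bigskip

\section{Introduction}
This paper is about the metastable states of the energy
\begin{equation}\label{energy}
J(E)=P(E)+\gamma\,\NL(E),\qquad \NL(E)=\int_E\int_E G(x,y)\,dxdy,
\end{equation}
where $P(E)$ is the perimeter of $E$ and $\gamma>0$. We consider two settings, both with $n\ge3$. If $E\subset\R^n$ and
\[
G(x,y)=\frac{1}{n(n-2)\omega_n}\,\frac1{|x-y|^{n-2}},
\]
then \eqref{energy} is Gamow's liquid drop model of the nucleus \cite{Ga}. If $E\subset\T^n=\R^n/\mathbb Z^n$ and $G$ is the Green's function of the torus with zero average, then \eqref{energy} is the sharp interface Ohta-Kawasaki model of a diblock copolymer melt \cite{OK}. (The usual form, with $2\chi_E-1$ in place of $\chi_E$, only multiplies $\gamma$ by four.) The two terms of the energy balance at the length
\[
\ell:=\gamma^{-1/3}.
\]

A good deal is known about global minimizers. For the copolymer problem Alberti, Choksi and Otto \cite{ACO} proved that the energy of a minimizer is uniformly distributed down to the scale $\ell$; see also \cite{Sp}. For the liquid drop problem with $|E|=|B_1|$, the ball is the minimizer when $\gamma$ is small \cite{BC,Ju1,KM}, and in $\R^3$ there is no minimizer when $\gamma$ is large \cite{FKN,KM,LO}. Recently Chodosh and Gianocca \cite{CG} showed that in $\R^3$ these two regimes meet, at $\gamma\approx5.27$.

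These results rest on comparison with other sets, and they do not cover local minimizers, which are the states in which a physical system may be trapped. Writing $v_E(x)=\int_EG(x,y)\,dy$, we call a regular set \emph{critical} if its mean curvature satisfies
\begin{equation}\label{euler}
H_E+2\gamma v_E=\lambda\qquad\text{on }\partial E
\end{equation}
for a constant $\lambda$, and \emph{stable} if moreover its second variation at fixed volume is nonnegative (Definitions \ref{critical} and \ref{stable}). For $n\le7$ every local minimizer is a stable critical set \cite{AFM,BC}. Many non-minimizing critical sets have been found \cite{DFM,DMZ,Fr,RW}.

Muratov \cite{Mu} argued by formal asymptotic analysis that stability alone forces a pattern to obey the scaling law of the ground state. Our first theorem is a rigorous form of this prediction. We denote by $B_E$ the second fundamental form of $\partial E$, and by $c$ and $C$ positive constants which depend only on $n$.

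\begin{theorem}\label{scale}
Let $3\le n\le6$ and let $E\subset\T^n$ be a stable critical set with $\ell^n\le|E|\le1-\ell^n$. Then
\begin{equation}\label{main}
\sup_{\partial E}|B_E|\le \frac C\ell,\qquad \sup_{\T^n}|\nabla v_E|\le C\ell,\qquad \int_{\partial E}|B_E|^2\,d\Ha^{n-1}\le \frac{C}{\ell^{3}},
\end{equation}
and for every set $A\subset\T^n$ of finite perimeter
\begin{equation}\label{neutral}
\bigl|\,|E\cap A|-|E|\,|A|\,\bigr|\le C\ell\,P(A).
\end{equation}
\end{theorem}

Thus the radii of curvature of a stable pattern are at least $c\ell$, while at a fixed volume fraction every ball much larger than $\ell$ contains the two phases in nearly the right proportion. For $n=3$ the Gauss-Bonnet theorem shows that the components $\Gamma_i$ of $\partial E$ satisfy $\sum_i|\chi(\Gamma_i)|\le C\ell^{-3}$, as for a periodic pattern with period $\ell$.

Stability is essential here, since a single slab is critical for every $\gamma$. The assumption on $|E|$ is needed for the curvature bound, as a single tiny droplet shows. There is no upper bound for the perimeter, because sufficiently fine lamellae are stable \cite{AFM,MS}. By the last estimate in \eqref{main}, however, the part of $\partial E$ where $|B_E|\ge\varepsilon/\ell$ has area at most $C\varepsilon^{-2}\ell^{-1}$. So any large excess of perimeter over the ground state is carried by almost flat sheets.

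We turn to the liquid drop model. Let $J_*(\gamma)$ be the infimum of $J$ among the sets in $\R^n$ with $|E|=|B_1|$. It is comparable to $(1+\gamma)^{1/3}$, see \cite{KM}.

\begin{theorem}\label{large}
Let $3\le n\le 6$ and let $E\subset\R^n$ be a stable critical set with $|E|=|B_1|$. Then $|B_E|\le C(1+\gamma)^{1/3}$. If $n\ge4$, then $J(E)\le C(1+\gamma)^{1/3}$. If $n=3$ and $\gamma\ge1$, then
\begin{equation}\label{log}
P(E)\ge c\,\gamma^{1/3}\sqrt{\log\gamma}.
\end{equation}
Consequently, in $\R^3$ and for the volume $|B_1|$,
\begin{itemize}
\item[(a)] if $L\geq 1$ and $\gamma>e^{CL^2}$, no stable critical set has $J(E)\le L\,J_*(\gamma)$;
\item[(b)] if $\gamma>C$, no stable critical set has positive mean curvature.
\end{itemize}
\end{theorem}

The case $L=1$ of (a) is the nonexistence theorem of \cite{KM,LO}. Its known proofs cut the drop and separate the pieces, whereas (a) says that already an infinitesimal deformation lowers the energy.

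Our last result concerns small $\gamma$. Julin \cite{Ju2} proved that a stable critical set with $|E|=|B_1|$ and $P(E)\le L$ is a ball if $\gamma\le\gamma_0(n,L)$, where $\gamma_0$ comes from a compactness argument. He also raised the question of uniqueness among all critical sets. In $\R^3$ the answer to that question is negative: del Pino, Frank and Musso \cite{DFM} constructed, for all small $\gamma$, critical sets close to two tangent balls. Hence stability cannot be dropped. We show that the bound on the perimeter can, and we obtain an explicit threshold.

\begin{theorem}\label{small}
Let $n\ge3$ and $\gamma\le(n-2)/4$. If $E\subset\R^n$ is a stable critical set with $|E|=|B_1|$, then $E$ is a ball.
\end{theorem}

In $\R^3$ the unit ball is stable exactly for $\gamma\le15$, and it is natural to ask whether there is any other stable critical set. We do not settle this. Intermediate values of $\gamma$ remain open, and we have not been able to remove the energy bound from Theorem \ref{large}(a). The obstacle is described at the end of Section \ref{sec large}.

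The pointwise bounds in Theorem \ref{scale} are proved by blow-up, like the curvature estimates for stable surfaces of constant mean curvature in \cite{RST}, which extend Schoen's estimate \cite{Sch}. The new difficulty is that the function which prescribes the mean curvature depends on $E$ and has no a priori bound at the scale $\ell$. We therefore blow up the curvature and the field together. The limit is a stable capillary surface in a constant field. We show that it is a hyperplane and that the field, if nonzero, pushes the liquid away from it. At a point where the field is strongest this is excluded by the maximum principle. The dimension is restricted only by the stable Bernstein theorem. Theorem \ref{large} follows by combining these bounds with linear deformations. For Theorem \ref{small} we add to the test function of Barbosa and do Carmo \cite{BdC}, which is also used in \cite{Ju2}, $n$ further test functions which cancel all the gradient terms.

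\section{Preliminaries}

All sets $E$ are open, with nonempty compact boundary of class $C^2$. Sets in $\R^n$ are bounded, and sets in a torus are identified with their periodic lifts. We write $\nu$ for the exterior normal, $D_\tau$, $\Div_\tau$ and $\Delta_\tau$ for the tangential operators, and $H_E=\Div_\tau\nu$. Integrals over hypersurfaces are taken with respect to $\Ha^{n-1}$.

\begin{definition}\label{critical}
The set $E$ is critical if \eqref{euler} holds for some $\lambda\in\R$.
\end{definition}

Critical sets are smooth, and even analytic \cite{Ju2}. We associate with a critical set the \emph{pressure} $p:=\lambda-2\gamma v_E$. It is a $C^1$ function on the whole space, and
\begin{equation}\label{pressure}
H_E=p\quad\text{on }\partial E,\qquad \Delta p=2\gamma(\chi_E-m),
\end{equation}
where $m=0$ in $\R^n$ and $m$ is the volume fraction of $E$ in a torus. For a smooth function $\vphi$ on $\partial E$ we set
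\[
\cL\vphi:=-\Delta_\tau\vphi-(|B_E|^2+\partial_\nu p)\vphi+2\gamma\int_{\partial E}G(\cdot,y)\vphi(y).
\]
The quadratic form of this symmetric operator is
\[
\partial^2J(E)[\vphi]=\int_{\partial E}|D_\tau\vphi|^2-(|B_E|^2+\partial_\nu p)\vphi^2+2\gamma\int_{\partial E}\int_{\partial E}G(x,y)\vphi(x)\vphi(y).
\]
If $E$ is critical and the flow $\Phi_t$ of a vector field $X$ preserves its volume, then the second derivative of $J(\Phi_t(E))$ at $t=0$ is $\partial^2J(E)[X\cdot\nu]$, see \cite{AFM,BC,CS}.

\begin{definition}\label{stable}
A critical set $E$ is stable if $\partial^2J(E)[\vphi]\ge0$ whenever $\vphi\in H^1(\partial E)$ and $\int_{\partial E}\vphi=0$.
\end{definition}

Both notions are invariant under dilations. If we dilate $E$, and the torus, by a factor $M$, then $\gamma$ becomes $M^{-3}\gamma$ and $p(x)$ becomes $M^{-1}p(x/M)$. On all the dilated tori $|G(x,y)|\le C\operatorname{dist}(x,y)^{2-n}$, with the same constant.

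The classical identity $\Delta_\tau\nu=-|B_E|^2\nu+D_\tau H_E$ and \eqref{pressure} give
\begin{equation}\label{jacobi}
\Delta_\tau\nu+(|B_E|^2+\partial_\nu p)\,\nu=\nabla p .
\end{equation}
In $\R^n$ the scaling of the two terms of the energy gives
\begin{equation}\label{moments}
\int_{\partial E}H_E\,x\cdot\nu=(n-1)P(E),\qquad \int_{\partial E}v_E\,x\cdot\nu=\frac{n+2}2\,\NL(E),
\end{equation}
so that a critical set satisfies
\begin{equation}\label{virial}
n\lambda|E|=(n-1)P(E)+(n+2)\gamma\NL(E).
\end{equation}

We will use the following theorem. It is proved in \cite{dCP,FS,Po} for $n=3$, in \cite{CL} for $n=4$, in \cite{CLMS} for $n=5$ and in \cite{Maz} for $n=6$.

\begin{theorem}[Stable Bernstein theorem]\label{bernstein}
Let $3\le n\le6$ and let $\Sigma$ be a complete, connected, two-sided, immersed minimal hypersurface in $\R^n$. If $\int_\Sigma|B_\Sigma|^2\vphi^2\le\int_\Sigma|D_\tau\vphi|^2$ for all $\vphi\in C_c^1(\Sigma)$, then $\Sigma$ is a hyperplane.
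\end{theorem}

\section{Curvature of stable critical points.}

Since we have no bound on the area, many sheets of $\partial E$ may pass through a small ball. The first two lemmas describe such sheets. They hold in $\R^n$ and in any flat torus.

\begin{lemma}\label{sheets}
Let $E$ be a smooth set with $|B_E|\le1$. Then
\begin{equation}\label{holder}
1-(\nu(x)\cdot\nu(y))^2\le C|x-y|\qquad\text{for all }x,y\in\partial E.
\end{equation}
Moreover there is $r_0=r_0(n)\in(0,\frac1{10})$ with the following property. If $0\in\partial E$ and $\nu(0)=e_n$, then $\partial E\cap B_{r_0}$ is covered by the graphs of functions $u_1<\dots<u_N$ on $B^{n-1}_{2r_0}$ with $|Du_i|\le\frac1{10}$ and $|D^2u_i|\le2$. Each graph lies in $\partial E$ and meets $B_{r_0}$, and the sign of $\nu\cdot e_n$ alternates from one graph to the next.
\end{lemma}

\begin{proof}
By the curvature bound, each point of $\partial E$ is the center of a piece of $\partial E$ which is a graph with bounded Hessian over a tangent disk of radius $c$. Let $\theta$ be the angle between the tangent planes at $x$ and $y$, and suppose that $|x-y|$ is much smaller than $\theta^2$. Within a distance $c\theta$ from $x$, the piece through $x$ then has points on both sides of the piece through $y$. So the two pieces meet at a point where their tangent planes differ. This is impossible because $\partial E$ is embedded, and \eqref{holder} follows.

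By \eqref{holder}, for small $r_0$ the piece through any point of $\partial E\cap B_{r_0}$ contains a graph over $B^{n-1}_{2r_0}$ with the stated bounds. Two such graphs are equal or disjoint, again by embeddedness. Two consecutive graphs are joined by a segment in $B_{r_0}$ whose interior lies between them, and hence in $E$ or in its complement. Thus their orientations are opposite.
\end{proof}

Fix a small $\delta=\delta(n)<r_0/4$. For $y\in\partial E$ let $t_1(y)\le t_2(y)$ be the first and the second $s\in(0,\delta)$ for which $y-s\nu(y)\in\partial E$, with the value $\delta$ if there is no such $s$. By Lemma \ref{sheets} these intersections are transversal. Hence $t_j$ is positive and Lipschitz on $\partial E$, it is smooth on $U_j:=\{t_j<\delta\}$, and
\[
\Psi_j(y):=y-t_j(y)\nu(y)
\]
is a local diffeomorphism from $U_j$ into $\partial E$. We denote its Jacobian by $\mathcal J_j$, and by $D_j$ and $\Delta_j$ the gradient and the Laplacian of the metric pulled back by $\Psi_j$.

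The next lemma is a quantitative form of the familiar fact that the gap between nearby leaves is almost a positive Jacobi field (compare \cite{MPR}).

\begin{lemma}\label{gaps}
Let $E$ be a smooth set with $|B_E|\le1$. Then for every Borel function $f\ge0$
\begin{equation}\label{cover}
\int_{\partial E}\int_0^{t_2(y)}f(y-s\nu(y))\,ds\,d\Ha^{n-1}(y)\le C\int f\,dx.
\end{equation}
For $j=1,2$ we have $|\mathcal J_j-1|\le Ct_j$ on $U_j$, and
\begin{equation}\label{loggap}
\Delta_j\log t_j\le\frac{(-1)^jH_E\circ\Psi_j-H_E}{t_j}-\frac12|B_E|^2\qquad\text{on }U_j.
\end{equation}
\end{lemma}

\begin{proof}
The map $(y,s)\mapsto y-s\nu(y)$ has Jacobian at least $1/2$ for $0<s<\delta$. For \eqref{cover} it is thus enough to show that a point $z$ has at most four preimages with $0<s<t_2(y)$. Apply Lemma \ref{sheets} at one of the points $y$. The others lie in $B_{r_0}(y)$. Each graph contains at most one of them, since $x'\mapsto|(x',u_i(x'))-z|^2$ is strictly convex. The segment from such a point to $z$ crosses at most one graph. So the point lies on one of the two nearest graphs below $z$ or on one of the two nearest graphs above $z$.

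Now let $y\in U_j$, and write $t=t_j(y)$, $\nu=\nu(y)$ and $\tilde\nu=\nu(\Psi_j(y))$. Let $\kappa_i$ be the principal curvatures at $y$. By Lemma \ref{sheets}, $\nu\cdot\tilde\nu$ has the sign $(-1)^j$ and $1-(\nu\cdot\tilde\nu)^2\le Ct$. The bound for $\mathcal J_j=|\nu\cdot\tilde\nu|^{-1}\prod_i(1-t\kappa_i)$ follows.

Let $d$ be the distance from the sheet through $y$, so that $t_j=d\circ\Psi_j$ near $y$. At $\Psi_j(y)$ we have $\nabla d=-\nu$, $D^2d\,\nu=0$, $|D^2d|\le2$ and
\[
\Delta d=-\sum_i\frac{\kappa_i}{1-t\kappa_i}\le-H_E(y)-\frac t2|B_E(y)|^2 .
\]
Since $|D_jt_j|^2=1-(\nu\cdot\tilde\nu)^2$, we obtain
\[
\begin{split}
\Delta_jt_j&=\Delta d-D^2d(\tilde\nu,\tilde\nu)+(H_E\circ\Psi_j)\,\nu\cdot\tilde\nu\\
&\le(-1)^jH_E\circ\Psi_j-H_E-\frac t2|B_E|^2+C|D_jt_j|^2,
\end{split}
\]
with $C$ independent of $\delta$. This gives \eqref{loggap} when $C\delta\le1$.
\end{proof}

Here is the main estimate. Set $\mu=|E|$ if $E\subset\R^n$. In a torus let $\mu$ be the smaller of the volumes of $E$ and of its complement.

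\begin{proposition}\label{apriori}
Let $3\le n\le6$ and let $E$ be a stable critical set in $\R^n$ or in $\T^n$. Then
\[
\sup_{\partial E}|B_E|+\sup|\nabla p|^{1/2}\le C\bigl(\gamma^{1/3}+\mu^{-1/n}\bigr).
\]
\end{proposition}

\begin{proof}
Suppose that the estimate fails for every $C$. After dilations we obtain stable critical sets $E_k$ with
\begin{equation}\label{normal}
\max\Bigl\{\sup|B_{E_k}|,\ \sup|\nabla p_k|\Bigr\}=1,\qquad\gamma_k\to0,\qquad\mu_k\to\infty .
\end{equation}
They lie in $\R^n$, or in tori whose sides tend to infinity. By the isoperimetric inequality $P(E_k)\to\infty$. We pass to subsequences without comment.

\medskip
\noindent\textbf{Step 1: blow-up limits.}
Choose any points $y_k\in\partial E_k$ and move them to the origin. By \eqref{pressure} and \eqref{normal} we have $|p_k(0)|\le n$, $|\nabla p_k|\le1$ and $|\Delta p_k|\le2\gamma_k$. So $p_k\to p_\infty$ in $C^1_{loc}(\R^n)$, where $p_\infty$ is harmonic with bounded gradient, and hence affine.

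By Schauder estimates the graphs in Lemma \ref{sheets} are locally bounded in $C^{2,\alpha}$. The standard compactness theorem for pointed immersions with bounded curvature (as in \cite{RST}) gives a complete, connected, two-sided immersed hypersurface $\Sigma$ through the origin, with $H_\Sigma=p_\infty$. The convergence means that every relatively compact domain of $\Sigma$ has embeddings into $\partial E_k$, for large $k$, which converge in $C^2$ to the immersion of $\Sigma$, together with the normals. We call $(\Sigma,p_\infty)$ a \emph{limit}. By elliptic regularity $\Sigma$ is analytic.

We claim that every limit satisfies
\begin{equation}\label{limitstable}
\int_\Sigma(|B_\Sigma|^2+\partial_\nu p_\infty)\vphi^2\le\int_\Sigma|D_\tau\vphi|^2\qquad\text{for all }\vphi\in C^1_c(\Sigma),
\end{equation}
with no condition on the average of $\vphi$. Transplant $\vphi$ to functions $\vphi_k$ on $\partial E_k$ and fix $N\in\mathbb N$. Intrinsic balls of a given radius in $\partial E_k$ have bounded area, while $P(E_k)\to\infty$. So for large $k$ there are $N$ disjoint intrinsic balls of radius $r_0$ which do not meet the support of $\vphi_k$. Choose functions $\psi_{k,i}$ supported in these balls, with integral one and $C^1$-norm at most $C$. Then
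\[
\tilde\vphi_k=\vphi_k-\frac1N\Bigl(\int_{\partial E_k}\vphi_k\Bigr)\sum_{i=1}^N\psi_{k,i}
\]
has zero average. The added functions contribute at most $C(\vphi)/N$ to the local part of $\partial^2J(E_k)[\tilde\vphi_k]$. The support of $\tilde\vphi_k$ is covered by a number of graphs which does not depend on $k$, so the nonlocal part is at most $C(\vphi,N)\gamma_k$. Letting $k\to\infty$ and then $N\to\infty$ we obtain \eqref{limitstable}.

\medskip
\noindent\textbf{Step 2: if $p_\infty\not\equiv0$, then $\Sigma$ has polynomial volume growth.}
We first show that for every $\varepsilon>0$
\begin{equation}\label{area}
\limsup_{k\to\infty}\ \sup\bigl\{\Ha^{n-1}(\partial E_k\cap B_1(y)):\ y\in\partial E_k,\ |p_k(y)|+|\nabla p_k(y)|\ge\varepsilon\bigr\}<\infty .
\end{equation}
Otherwise there are base points for which the limit pressure $p_\infty$ is not identically zero and the number of graphs in Lemma \ref{sheets} tends to infinity. Then there are three consecutive graphs $u_k<u_k'<u_k''$ with $(u_k''-u_k)(0)\to0$. The first and the third have the same orientation, so they solve the same equation
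\[
\pm\Div\frac{Du}{\sqrt{1+|Du|^2}}=p_k(x',u).
\]
As $|\nabla p_k|\le1$, their difference is a positive solution of a uniformly elliptic linear equation with bounded coefficients. By the Harnack inequality it tends to zero locally uniformly. Thus all three graphs converge in $C^2_{loc}$ to the same graph.

The middle graph solves the equation with the opposite sign, and therefore $p_\infty=0$ on the limit graph. (Such a cancellation is known from \cite{Sc}.) It follows that $\nabla p_\infty\ne0$ and that the limit graph lies in the hyperplane $\Pi=\{p_\infty=0\}$. On one of the graphs of $u_k$ and $u'_k$ the normal converges to $\nabla p_\infty/|\nabla p_\infty|$. Take a limit with base points on this graph. By analyticity and completeness it is the whole of $\Pi$, with $\partial_\nu p_\infty=|\nabla p_\infty|>0$. This contradicts \eqref{limitstable} and proves \eqref{area}.

Now let $(\Sigma,p_\infty)$ be any limit with $p_\infty\not\equiv0$. Since $p_\infty$ is affine, $|p_\infty|+|\nabla p_\infty|\ge2\varepsilon$ on $\R^n$ for some $\varepsilon>0$. By \eqref{area} there is $K$ such that $\limsup_k\Ha^{n-1}(\partial E_k\cap B_R)\le KR^n$ for all $R\ge1$. The intrinsic ball of radius $R$ about the base point of $\Sigma$ inherits this bound.

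\medskip
\noindent\textbf{Step 3: classification of the limits.}
We show that $\Sigma$ is a hyperplane and that
\begin{equation}\label{sign}
\text{either}\quad p_\infty\equiv0,\qquad\text{or}\quad\nabla p_\infty\neq0\ \text{ and }\ \nu\equiv-\frac{\nabla p_\infty}{|\nabla p_\infty|}.
\end{equation}
If $p_\infty\equiv0$, this follows from \eqref{limitstable} and Theorem \ref{bernstein}. Assume then that $p_\infty\not\equiv0$. Let $z\ge0$ be a bounded smooth function on $\Sigma$ such that, for some $a>0$,
\begin{equation}\label{sub}
\Delta_\tau z+(|B_\Sigma|^2+\partial_\nu p_\infty)z\ge az .
\end{equation}
Testing \eqref{limitstable} with $z\eta$ gives $a\int_\Sigma z^2\eta^2\le\int_\Sigma z^2|D_\tau\eta|^2$ for all Lipschitz $\eta$ with compact support. By Step 2 and approximation we may take $\eta=e^{-\theta d}$, where $d$ is the intrinsic distance from the base point and $0<\theta<\sqrt a$. We conclude that $z\equiv0$.

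If $p_\infty$ were a nonzero constant, then $z=1$ would satisfy \eqref{sub} with $a=p_\infty^2/(n-1)$. Hence $\nabla p_\infty=ae$ with $a>0$ and $|e|=1$. The identity \eqref{jacobi} holds on $\Sigma$, and so $z=1+\nu\cdot e$ satisfies
\[
\Delta_\tau z+(|B_\Sigma|^2+\partial_\nu p_\infty)z=|B_\Sigma|^2+a\,\nu\cdot e+a\ge az .
\]
Therefore $\nu\equiv-e$, which proves the claim.

\medskip
\noindent\textbf{Step 4: conclusion.}
Taking base points where $|B_{E_k}|$ is largest, we see from Step 3 that $\sup|B_{E_k}|\to0$. By \eqref{normal}, $\sup|\nabla p_k|=1$ for large $k$. The supremum is attained, because in $\R^n$ the field vanishes at infinity. So there is a unit vector $e_k$ such that the continuous function $w_k=\nabla p_k\cdot e_k$ has maximum $1$. Differentiating \eqref{pressure} we find
\[
\Delta w_k=-2\gamma_k\,(\nu\cdot e_k)\,\Ha^{n-1}|_{\partial E_k}.
\]
In particular $w_k$ is harmonic off $\partial E_k$, and it attains its maximum at some $y_k\in\partial E_k$. There $\nabla p_k(y_k)=e_k$. If $\nu(y_k)\cdot e_k<0$, then near $y_k$ the function $w_k$ is subharmonic and not constant, against the strong maximum principle. Hence $\nu(y_k)\cdot e_k\ge0$. A limit with these base points has $|\nabla p_\infty|=1$ and $\nu(0)\cdot\nabla p_\infty\ge0$. This contradicts \eqref{sign}.
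\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{scale}}]
Since $\mu\ge\ell^n$ and $\nabla p=-2\ell^{-3}\nabla v_E$, Proposition \ref{apriori} gives the first two estimates in \eqref{main}. Integrating $-\Delta v_E=\chi_E-|E|$ over $A$ then gives \eqref{neutral}.

For the last estimate in \eqref{main} we dilate by $M=C/\ell$, so that $|B_E|\le1$, $|\nabla p|\le1$ and $\gamma\le1$ on a torus of side $M$. It suffices to prove $\int_{\partial E}|B_E|^2\le CM^n$, since the dilation multiplies this integral by $M^{n-3}$.

Write $t=t_2$ and $q(y)=\int_0^{t(y)}|D^2p|(y-s\nu(y))\,ds$. As $H_E=p$, Taylor's formula and \eqref{loggap} give
\[
\Delta_2\log t\le q-\partial_\nu p-\frac12|B_E|^2\qquad\text{a.e. on }U_2.
\]
We multiply this by $\eta^2$, where $\eta=1-t/\delta$ vanishes outside $U_2$, and integrate in the pulled back metric. After an integration by parts the left-hand side becomes the integral of $2\eta|D_2t|^2/(\delta t)\ge0$. Hence
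\[
\int_{\partial E}\zeta\Bigl(\frac12|B_E|^2+\partial_\nu p\Bigr)\le\int_{\partial E}\zeta q,
\]
where $\zeta=\eta^2\mathcal J_2$ on $U_2$ and $\zeta=0$ elsewhere. By Lemma \ref{gaps}, $|\zeta-1|\le Ct$ on all of $\partial E$. Since $B_E$ and $\nabla p$ are bounded, \eqref{cover} yields
\[
\frac12\int_{\partial E}|B_E|^2+\int_{\partial E}\partial_\nu p\le C\int_{\partial E}(t+q)\le C\int(1+|D^2p|)\,dx .
\]
Finally $\int_{\partial E}\partial_\nu p=\int_E\Delta p\,dx\ge0$, and on the torus $\int|D^2p|^2\,dx=\int(\Delta p)^2\,dx\le4M^n$. The estimate follows.
\end{proof}

\section{Instability of large critical points.}\label{sec large}

From now on we work in $\R^n$. We first record two consequences of stability. The first is the fissility criterion of Bohr and Wheeler \cite{BW} for an arbitrary shape, and the second is a version of Earnshaw's theorem.

\begin{lemma}\label{linear}
A stable critical set $E\subset\R^n$ satisfies
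\begin{equation}\label{fissility}
2(n-2)\gamma\NL(E)\le(n+1)P(E),
\end{equation}
and it is connected.
\end{lemma}

\begin{proof}
Let $S$ be a symmetric matrix with zero trace. The flow $e^{tS}$ preserves volume, and
\[
J(e^{tS}E)=\int_{\partial E}|e^{-tS}\nu|+\frac{\gamma}{n(n-2)\omega_n}\int_E\int_E|e^{tS}(x-y)|^{2-n}\,dxdy .
\]
For a unit vector $\xi$ the second derivative of $|e^{tS}\xi|^s$ at $t=0$ is $2s|S\xi|^2+s(s-2)(S\xi\cdot\xi)^2$. When $S$ runs through an orthonormal basis of such matrices,
\[
\sum_S|S\xi|^2=\frac{(n-1)(n+2)}{2n},\qquad\sum_S(S\xi\cdot\xi)^2=\frac{n-1}n ,
\]
so the second derivatives add up to $\frac{n-1}ns(s+n)$. Using this with $s=1$ and $s=2-n$, we obtain \eqref{fissility} from stability.

Suppose that $E=E_1\cup E_2$, where $E_1$ and $E_2$ are nonempty and have disjoint closures. Label them so that $\overline{E_2}$ contains a point of $\overline E$ farthest from the origin. Then $E_2$ meets the unbounded component $\Omega$ of $\R^n\setminus\overline{E_1}$. The function $h\mapsto J((E_1+h)\cup E_2)$ is harmonic near $h=0$. Therefore the functions $\vphi_i=\nu_i\chi_{\partial E_1}$, which have zero average, satisfy $\sum_i\partial^2J(E)[\vphi_i]=0$.

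By stability each $\vphi_i$ minimizes $\partial^2J(E)$ among functions with zero average, so $\cL\vphi_i$ is constant. On $\partial E_2$ we have $\cL\vphi_i=-2\gamma\,\partial_iv_{E_1}$. Thus $\nabla v_{E_1}$ is constant on $\partial E_2$, hence in $E_2$ by the maximum principle, and hence in $\Omega$ by analyticity. This is impossible, since $v_{E_1}$ is positive and vanishes at infinity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{large}}]
The curvature bound is contained in Proposition \ref{apriori}.

\medskip
\noindent\textbf{The case $n\ge4$.}
The pressure is subharmonic, so in $E$ we have $p\le\max H_E\le C(1+\gamma)^{1/3}$. On the other hand \eqref{virial} and \eqref{fissility} give
\begin{equation}\label{meanp}
n\int_Ep\,dx=(n-1)P(E)-(n-2)\gamma\NL(E)\ge\frac{n-3}2P(E).
\end{equation}
Hence $P(E)\le C(1+\gamma)^{1/3}$, and the bound for $J(E)$ follows from \eqref{fissility}.

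\medskip
\noindent\textbf{The case $n=3$.}
Since $P(E)\ge4\pi$, we may assume in the proof of \eqref{log} that $\gamma$ is large. Proposition \ref{apriori} gives $|B_E|\le C/\ell$ and $|\nabla v_E|\le C\ell$. If a ball of radius $r$ lies in $E$, then integrating $-\Delta v_E=1$ over it shows that $r\le C\ell$. Thus every point of $E$ is within a distance $C_0\ell$ from $\partial E$. By Lemma \ref{sheets}, $\Ha^2(\partial E\cap B_\ell(y))\ge c\ell^2$ for all $y\in\partial E$.

Fix $x\in E$ and put $\Lambda=2C_0+2$. The set $E$ is connected and $|E|=|B_1|$, so it meets $\partial B_r(x)$ for all $0<r<1$. Hence for $1\le j\le1/(\Lambda\ell)$ the annulus $B_{j\Lambda\ell}(x)\setminus B_{(j-1)\Lambda\ell}(x)$ contains a ball of radius $\ell$ centered on $\partial E$. Summing over $j$ we get
\[
\int_{\partial E}G(x,y)\,d\Ha^2(y)\ge c\ell\sum_{j\le1/(\Lambda\ell)}\frac1j\ge c\ell\log\gamma .
\]
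We integrate this over $x\in E$ and use \eqref{euler} to find
\[
c\,\ell^{-2}\log\gamma\le2\gamma\int_{\partial E}v_E=\int_{\partial E}(\lambda-H_E)\le\Bigl(\lambda+\frac C\ell\Bigr)P(E).
\]
By \eqref{virial} and \eqref{fissility}, $\lambda\le4P(E)/|E|\le P(E)$. So $X=\ell P(E)$ satisfies $c\log\gamma\le X^2+CX$, which proves \eqref{log}.

A union of $\lceil\gamma\rceil$ equal balls placed far apart shows that $J_*(\gamma)\le C\gamma^{1/3}$ for $\gamma\ge1$. If $J(E)\le LJ_*(\gamma)$, then \eqref{log} gives $\log\gamma\le CL^2$. This is (a).

For (b), let $H_E>0$ and $\gamma\ge1$, and dilate by $C/\ell$ so that $|B_E|\le1$. By \eqref{loggap} we have $\Delta_1\log t_1<0$ on $U_1$. So $t_1$ cannot attain its minimum in $U_1$, which means that $t_1\equiv\delta$. Then \eqref{cover} with $f=\chi_E$ gives $\delta P(E)\le C|E|$. In the original scale this reads $P(E)\le C\gamma^{1/3}$, and \eqref{log} forces $\gamma\le C$.
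\end{proof}

The coefficient on the right of \eqref{meanp} vanishes for $n=3$, and this is why (a) carries an energy bound. The degeneracy is visible on spherical shells in $\R^3$. For each $a\in(0,1)$ the shell of volume $|B_1|$ whose radii have ratio $a$ is critical for one value of $\gamma$, and a direct computation gives
\[
\frac{\gamma\NL(E)}{2P(E)}=1+\frac{2+a+4a^3-7a^4}{5a(1+2a)(1+a^2)} .
\]
These shells all violate \eqref{fissility}, but the ratio tends to one as $a\to1$, while $\gamma\to\infty$ and $J(E)$ is of order $\gamma^{2/3}$. To remove the energy bound one has to exclude stable thin films, whose shape is not known in advance.

\section{Rigidity of small stable critical points.}

In this section $n\ge3$ is arbitrary. For a critical set $E\subset\R^n$ we define on $\partial E$ the function
\begin{equation}\label{defW}
W:=-\cL1=|B_E|^2-2\gamma\,\partial_\nu v_E-2\gamma\int_{\partial E}G(\cdot,y).
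\end{equation}
The following inequality holds for every $\gamma$.

\begin{lemma}\label{identity}
Let $E\subset\R^n$ be a stable critical set, translated so that $\int_{\partial E}x=0$, and let $\rho=n|E|/P(E)$. Then
\[
\int_{\partial E}W\,|x-\rho\nu|^2\le0 .
\]
\end{lemma}

\begin{proof}
We write $\iint$ for integrals over $\partial E\times\partial E$, and we set $Y=x-\rho\nu$. The components $Y_i$ and the function $Y\cdot\nu=x\cdot\nu-\rho$ have zero average, and
\[
|D_\tau Y|^2=n-1-2\rho H_E+\rho^2|B_E|^2 .
\]
By the symmetry of $G$ and \eqref{defW},
\begin{equation}\label{first}
\sum_{i=1}^n\partial^2J(E)[Y_i]=\int_{\partial E}|D_\tau Y|^2-\int_{\partial E}W|Y|^2-\gamma\iint G\,|Y(x)-Y(y)|^2 .
\end{equation}
The divergence theorem gives
\begin{equation}\label{layers}
\int_{\partial E}G(x,y)\,\nu(y)=-\nabla v_E(x),\qquad\int_{\partial E}G(x,y)\,(y-x)\cdot\nu(y)=2v_E(x).
\end{equation}
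With the notation $I=\iint G\,(1-\nu(x)\cdot\nu(y))$ it follows that $\int_{\partial E}W=\int_{\partial E}|B_E|^2-2\gamma I$ and
\begin{equation}\label{second}
\iint G\,|Y(x)-Y(y)|^2=\iint G\,|x-y|^2-8\rho\int_{\partial E}v_E+2\rho^2I .
\end{equation}

From \eqref{jacobi} and $\Delta_\tau x=-H_E\nu$ we get
\[
\Delta_\tau(x\cdot\nu)+(|B_E|^2+\partial_\nu p)\,x\cdot\nu=H_E+x\cdot\nabla p .
\]
Together with \eqref{layers} this yields $\cL(x\cdot\nu)=4\gamma v_E-H_E$. Therefore, by \eqref{moments},
\[
\begin{split}
\partial^2J(E)[Y\cdot\nu]&=\int_{\partial E}(4\gamma v_E-H_E)(x\cdot\nu-2\rho)-\rho^2\int_{\partial E}W\\
&=-\int_{\partial E}|D_\tau Y|^2+\gamma\Bigl(2(n+2)\NL(E)-8\rho\int_{\partial E}v_E+2\rho^2I\Bigr).
\end{split}
\]
We add this to \eqref{first} and use \eqref{second}. By stability,
\[
0\le-\int_{\partial E}W|Y|^2+\gamma\Bigl(2(n+2)\NL(E)-\iint G\,|x-y|^2\Bigr).
\]

It remains to see that the last bracket is not positive. Put $z=x-y$, regard $G$ as a function of $z$, and let $K_{ij}(z)=G(z)(|z|^2\delta_{ij}-2z_iz_j)$. Then
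\[
\sum_i\partial_iK_{ij}=-(n+2)Gz_j,\qquad\sum_{i,j}\partial_i\partial_jK_{ij}=-2(n+2)G .
\]
The matrix $K$ is $G|z|^2$ times a reflection. Applying the divergence theorem in $x$ and in $y$ we conclude that
\[
2(n+2)\NL(E)=\iint K(x-y)\nu(y)\cdot\nu(x)\le\iint G\,|x-y|^2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{small}}]
It is enough to show that $W>0$ on $\partial E$. Lemma \ref{identity} then gives $x=\rho\nu$ on $\partial E$, so that $E=B_\rho$.

Since $|E|=|B_1|$, comparison with the ball $B_1(x)$ shows that for every $x\in\R^n$
\[
v_E(x)\le\frac1{2(n-2)},\qquad\int_EG(x,y)|x-y|\,dy\le\frac1{3(n-2)} .
\]
For a unit vector $e$, the derivative $\partial_ev_E(x)$ is at most the integral of $|x-y|^{1-n}/(n\omega_n)$ over $\{y\in E:(y-x)\cdot e>0\}$. Comparison with a half ball of radius $2^{1/n}$ gives $|\nabla v_E|\le2^{1/n}/2\le2/3$. By \eqref{virial} and the isoperimetric inequality, $\lambda\ge n-1$. As $\gamma\le(n-2)/4$, we have $H_E\ge\lambda-\frac14$, and so
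\begin{equation}\label{lowerB}
|B_E|^2\ge\frac{(\lambda-\frac14)^2}{n-1}\ge\lambda-\frac12 .
\end{equation}

We now estimate the last term of \eqref{defW} without using the perimeter. Fix $x\in\partial E$ and let $X(y)=G(x,y)(y-x)$. Then $\Div X=2G$, and on $\partial E$
\[
\Div_\tau X=G\Bigl(1+(n-2)\frac{((y-x)\cdot\nu(y))^2}{|y-x|^2}\Bigr)\ge G .
\]
We apply the divergence theorem first on $\partial E$ and then in $E$. The singularity at $x$ does not contribute, because $|X|\le C|y-x|^{3-n}$. Since $p\le\lambda$ and $|\nabla p|\le(n-2)/3$, we get
\[
\int_{\partial E}G(x,y)\le\int_{\partial E}p\,X\cdot\nu=\int_EG(x,y)\bigl(2p+(y-x)\cdot\nabla p\bigr)\,dy\le\frac\lambda{n-2}+\frac19 .
\]
Inserting this and \eqref{lowerB} into \eqref{defW} we obtain
\[
W\ge\lambda-\frac12-\frac{n-2}3-\frac\lambda2-\frac{n-2}{18}\ge\frac{n-2}9>0 .\qedhere
\]
\end{proof}

\end{document}
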